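# Genealogies of the continuum hierarchical Cannings process: sharp criteria for existence, segregation and coming down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the truncated genealogy processes of the hierarchical Cannings model converge in path space to a Feller process, with no regularity assumption on the rates. We give explicit necessary and sufficient conditions for the limit to take values in ultrametric measure spaces, and for its families to occupy disjoint regions. These results replace the dichotomy stated by Greven and den Hollander, which we show fails in both directions. Under a moment condition on near-total replacement events, we also determine exactly when the genealogy comes down from infinity, at what speed, and when it is compact over bounded regions.

## 1. Previous results and what is new

The hierarchical Cannings process of [12] has migration coefficients $c_k$ and block-resampling strengths $\lambda_k$. It clusters in the long run precisely when
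$$\sum_{k\ge0}\frac1{c_k}\sum_{l=0}^k\lambda_l=\infty .\tag{1}$$
Greven and den Hollander [10, 11] extend the model to all levels $k\in\mathbb Z$, truncate below level $-L$, and let $L\to\infty$. The main theorem of [11] states that the genealogies converge as marked ultrametric measure spaces if and only if (1) holds, and that the families then partition space into unions of balls.

The other closest results are the following.

- For the non-spatial $\Lambda$-coalescent, the genealogy is a metric measure space exactly when there is no dust [13]. Schweinsberg [19] characterised coming down from infinity. Discrete spaces with single-site mergers are treated in [1, 18].
- Without block events, continuum limits were constructed for stable hierarchical migration [7] and for genealogies on $\mathbb R$ [14]. Coming down from infinity is known for coalescing stable and Brownian particles [3, 8].
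- With block events but a finite jump rate per lineage, the coalescent never comes down from infinity [20].
- Freeman [9] gave a complete classification when there is no migration and every event replaces the *whole* population of a block.

We treat migration, partial block replacement, reshuffling and single-site resampling together. Theorems 1–3 correct and sharpen the convergence, existence and partition statements of [11]. Theorems 4 and 5 give a multiscale analogue of Schweinsberg's criterion, the speed of coming down, and a compactness criterion. The main new argument is a negative-moment estimate for the density of lineages given the block events (Section 6). We do not treat the ancestral web of [11].

## 2. Model and results

### 2.1 Lineages

Fix $N\ge2$. Let $G$ be the group of sequences $(x_l)_{l\in\mathbb Z}$ in $\mathbb Z/N\mathbb Z$ that vanish for large $l$. The subgroup $B_k=\{x:x_l=0\text{ for all }l\ge k\}$ has Haar measure $|B_k|=N^k$. Its cosets are the *$k$-balls*, and $0$-balls are called *unit balls*.

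The parameters are rates $m_k\ge0$, finite measures $\nu_k$ on $\{0\le u\le v\le1\}$ for $k\in\mathbb Z$, and a finite measure $\Lambda$ on $[0,1]$ of total mass $d$. We assume only that
$$q_k:=\sum_{l\ge k}\Big(m_l+\int v\,d\nu_l\Big)<\infty\qquad(k\in\mathbb Z).$$
Backwards in time, lineages evolve as follows.

- **Migration.** At rate $m_k$, a lineage jumps to a uniform point of its $k$-ball.
- **Block events.** Each $k$-ball has Poisson events $(u,v)$ with intensity $dt\otimes\nu_k$. Each lineage in the ball independently *participates* with probability $u$, jumps to a uniform point of the ball with probability $v-u$, and otherwise stays. The participants merge and jump to a uniform point of the ball.

All these jumps are called *displacements at level $k$*.

In the *$L$-truncation*, events below level $-L$ cause displacements but no mergers. In addition, lineages in the same $(-L)$-ball, or *site*, merge as in the $N^L\Lambda$-coalescent. An atom of $\Lambda$ at $0$ is Fleming–Viot resampling. Positions within a site play no role in this dynamics.

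The choice $v=1$ reshuffles the whole ball, and $v=u$ relocates only the offspring. In the notation of [12], $m_k=c_{k-1}N^{1-k}$ and the $u$-marginal of $\nu_k$ is $N^{-k}u^{-2}\Lambda_k(du)$.

### 2.2 The genealogy process

Start one lineage with law $\sum_{M\ge0}2^{-M-1}\mathrm{Unif}(B_M)$, and let $\mu$ be the law of its position at an independent $\mathrm{Exp}(1)$ time. Then $\mu$ is a mixture of all the $\mathrm{Unif}(B_M)$, $M\ge0$, with positive weights. Its density is positive, at most $1$, and constant on unit balls. If $S_t$ is the semigroup of one lineage, then
$$\mu S_t\le e^t\mu .\tag{2}$$
We sample locations from $\mu$. This is equivalent to the localised Haar sampling of [11], by reweighting.

Let $\mathbb K$ be a compact metric type space. Following Gufler [15], we use a state space that allows dust. Let $\mathbb D$ be the set of laws $\chi$ of arrays $((r_{ab}),(x_a,\kappa_a))_{a,b\in\mathbb N}$ such that:

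- $r$ is a $[0,\infty]$-valued pseudo-ultrametric, $x_a\sim\mu$, and $\kappa_a\in\mathbb K$;
- the array is exchangeable and *dissociated*, meaning that disjoint index sets give independent subarrays.

The space $\mathbb D$ is compact under weak convergence.

The marked ultrametric measure spaces with location marginal $\mu$, under the marked Gromov-weak topology, form a topological subspace $\mathbb U\subset\mathbb D$. We have
$$\chi\in\mathbb U\iff r_{12}<\infty\text{ and }\inf_{b>1}r_{1b}=0\quad\chi\text{-a.s.}\tag{3}$$
Without marks this is the dust-free representation in [15, Section 3]: the empirical spaces of the sample converge. With marks, the empirical spaces are then relatively compact by [4, Theorem 3], and dissociation identifies their limit as $\chi$.

The truncated process $\mathfrak U^L$ is specified by duality, as in [11]. Run lineages for time $t$ from i.i.d. $\mu$-distributed points $x_a$. Attach to the remaining lineages individuals drawn from $\chi$, conditioned on the end positions. Two samples that merged at time $s\le t$ have distance $2s$. Otherwise their distance is $2t$ plus that of their ancestors. Types are inherited.

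The resulting array is exchangeable, hence a unique mixture of dissociated laws [17, Chapter 7]. The mixing measure is the transition kernel $P^L_t(\chi,\cdot)$.

### 2.3 Results

Put
$$\lambda_k=N^k\!\int u^2\,d\nu_k,\qquad \gamma_k=N^k(1+q_k).$$

**Theorem 1 (convergence).** For all parameters there is a Feller process $\mathfrak U$ on $\mathbb D$ such that $\mathfrak U^L\Rightarrow\mathfrak U$ in $D([0,\infty),\mathbb D)$ whenever the initial states converge. It depends on $\Lambda$ only through $d$.

**Theorem 2 (existence in $\mathbb U$).** Let $\mathfrak U_0\in\mathbb U$, and consider the condition
$$\sum_{k\le0}\int u\,d\nu_k=\infty\qquad\text{or}\qquad\Big(d>0\ \text{ and }\ \sum_{k\le0}\frac1{\gamma_k}<\infty\Big).\tag{D}$$

(a) If (D) holds, then a.s. $\mathfrak U\in D([0,\infty),\mathbb U)$. In particular, truncations with paths in $D([0,\infty),\mathbb U)$ converge in that space.

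(b) If (D) fails, then $\mathfrak U_t\notin\mathbb U$ a.s. for every $t>0$. In particular, no subsequence of $\mathfrak U_t^L$ converges in law in $\mathbb U$.

The classes of the relation $r_{ab}\le2h$ are the *depth-$h$ families*. By de Finetti's theorem, each $\chi\in\mathbb D$ determines local frequencies $f_i:G\to[0,1]$ with $\sum_if_i\le1$. An individual at $x$ belongs to family $i$ with probability $f_i(x)$, and is a singleton with the remaining probability.

Call the model *segregated* if, for all $0<h<t$, the depth-$h$ frequencies of $\mathfrak U_t$ a.s. satisfy $\sum_if_i^2=1$ almost everywhere. This says that the families partition $G$ up to null sets.

**Theorem 3 (segregation).** The model is segregated if and only if
$$\sum_{k\le0}\frac1{\gamma_k}\sum_{l<k}\lambda_l=\infty .$$

Next define
$$D^L_{-L}=d,\qquad \frac1{D^L_k}=\frac1{\gamma_k}+\frac1{\lambda_{k-1}+D^L_{k-1}},\qquad D_k=\lim_{L\to\infty}D_k^L .$$
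The limit exists by Lemma 8. A recursion of this form appears in the mean-field analysis of [12]. Set
$$R_k=1+N^{-k}D_k+\sum_{l\ge k}\int u\min\{1,uN^{l-k}\}\,d\nu_l,\qquad t_k=\sum_{l\le k}\frac1{R_l}.$$
The quantity $R_k$ measures the merger rate per lineage when lineages have density $N^{-k}$. If $t_0<\infty$, put $V(t)=N^{-k}$ for $t_{k-1}\le t<t_k$.

Our lower bounds use one hypothesis: there are $\alpha\in(0,\frac12]$ and $K_0<\infty$ such that
$$\int\frac{u^2}{(1-u)^{2\alpha}}\,d\nu_k\le K_0\int u^2\,d\nu_k\qquad\text{for all }k.\tag{H}$$
This holds, for example, if $u$ is bounded away from $1$ or has a fixed Beta law.

In the limit model, let $F_t(B)$ be the number of ancestors of the infinite sample, a time $t$ back, that are located in $B$. Let $A_t$ be the number of such ancestors, wherever located, of the samples taken in $B_0$.

**Theorem 4 (coming down from infinity).**

(a) If $\sum_{k\le0}1/R_k<\infty$, then $\mathbb EF_t(B)<\infty$ for all $t>0$ and all balls $B$. For some $C$ and all small $t$,
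$$C^{-1}V(Ct)\le\mathbb EF_t(B_0)\le C\,V(t/C),$$
where the lower bound assumes (H).

(b) If $\sum_{k\le0}1/R_k=\infty$ and (H) holds, then $F_t(B)=\infty$ a.s. for all $t>0$ and all balls $B$.

**Theorem 5 (compactness).** If $\sum_{k\le0}N^{-k}/R_k<\infty$, then $\mathbb EA_t<\infty$ for all $t>0$. If this series diverges, (H) holds, and $m_k>0$ for infinitely many $k>0$, then $A_t=\infty$ a.s. for all $t>0$.

Finiteness of all the $A_t$ is compactness of the genealogy of $B_0$ at positive times.

**Example.** For $k<0$ let $m_k=N^{-\sigma k}$ and $\nu_k=N^{-\beta k}\delta_{(1/2,v)}$, with $\sigma>0$, $\beta\in\mathbb R$ and $v\in[\frac12,1]$. Choose the levels $k\ge0$ arbitrarily, subject to (H). The bounds in Lemma 8 give the following orders as $k\to-\infty$ and $t\downarrow0$.

| Parameters | $R_k$ | (D) | $\mathbb EF_t(B_0)$ |
|---|---|---|---|
| $\beta\ge1$ | $N^{-k\max(\sigma,\beta)}$ | holds | $t^{-1/\max(\sigma,\beta)}$ |
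| $\beta<1<\sigma$, $d>0$ | $N^{-k}$ | holds | $t^{-1}$ |
| otherwise, $\beta>0$ | $N^{-\beta k}$ | holds | $t^{-1/\beta}$ |
| otherwise, $\beta=0$ | $-k$ | holds | $\infty$ |
| otherwise, $\beta<0$ | $1$ | fails | $\infty$ |

Segregation holds exactly when $\beta\ge\min(1,\sigma)$.

Condition (1) involves only nonnegative levels, so it can be made true or false in every row. It is therefore neither necessary nor sufficient for a limit in $\mathbb U$. In the second row the limit exists, but the families do not partition space.

**Hypothesis (H) cannot be omitted.** Take $m_k=d=0$, with $\nu_k=\log(2-k)\,\delta_{(u,u)}$ for $k\le0$ and $\nu_k=0$ for $k>0$. Then $R_k\asymp|k|\log|k|$, so the coalescent stays infinite for every $u\in(0,1)$. For $u=1$ it comes down from infinity, by Freeman's criterion $\limsup_{k\to-\infty} q_k/|k|=\infty$ [9].

## 3. The limit coalescent

The *environment* $\omega$ consists of the times, balls and parameters $(u,v)$ of all block events. Given $\omega$, let $X_1,X_2,\dots$ be independent *free particles* with initial law $\mu$. Each moves as a single lineage and makes its own participation choices. Every transition is a mixture of the identity and averaging over balls. Hence, given $\omega$, each $X_a(t)$ has a density that is at most $1$ and constant on unit balls.

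In the $L$-truncation, participants in a common event of level at least $-L$ are *linked*. In addition, in a site containing $j$ particles, each subset of size $i\ge2$ is linked at rate $N^L\int x^{i-2}(1-x)^{j-i}\Lambda(dx)$. At a link, the surviving member with the smallest label absorbs the other surviving members, as in the lookdown construction [5]. The survivors form the truncated coalescent.

The absorption times are determined by the first link times $T_{ab}$ of pairs:
$$\zeta_1=\infty,\qquad\zeta_b=\min\{T_{ab}:a<b,\ T_{ab}<\zeta_a\}.\tag{4}$$
Particle $b$ is absorbed by the smallest minimising $a$.

Let $\rho_l=2m_l+\int(2v-v^2)\,d\nu_l$. This is the rate at which at least one of two particles in a common $l$-ball is displaced at level $l$. It satisfies
$$m_l+\int v\,d\nu_l\ \le\ \rho_l\ \le\ 2\Big(m_l+\int v\,d\nu_l\Big).\tag{5}$$
Such a displacement makes the difference of the particles uniform on $B_l$. Displacements at level $l$ do not change the distance between particles in different $l$-balls. So the distance evolves as the norm of $z+Y_s$. Here $z$ is the initial difference, and $Y$ is the Lévy process that adds a uniform point of $B_l$ at rate $\rho_l$.

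**Lemma 6.** Let $\ell^L_{ab}(t)=N^L\int_0^t\mathbf 1\{X_a(s)-X_b(s)\in B_{-L}\}\,ds$. Almost surely, $\ell^L_{ab}$ converges pointwise to a continuous function $\ell_{ab}$. If $\sum_{k\le0}1/\gamma_k=\infty$, then $\ell_{ab}=0$.

*Proof.* Work with $z+Y$ and drop the indices $a,b$. Given the highest level $J$ of a jump up to time $s$, $Y_s$ is uniform on $B_J$. Therefore
$$p^L(s):=N^L\mathbb P(Y_s\in B_{-L})\ \uparrow\ p(s):=(N-1)\sum_kN^{-k}e^{-s\sum_{l\ge k}\rho_l}.$$
By (5), $\int_0^1p<\infty$ if and only if $\sum_{k\le0}1/\gamma_k<\infty$.

Suppose $\int_0^1p=\infty$. The expected time that $z+Y$ spends in $B_{-L}$ before $t+1$ has $dz$-integral $(t+1)N^{-L}$. The strong Markov property gives
$$\int\mathbb P(z+Y\text{ hits }B_{-L}\text{ by time }t)\,dz\le\frac{t+1}{\int_0^1p^L}\to0 .$$
These hitting events decrease in $L$, so $\ell^L(t)=0$ eventually, a.s. for almost every $z$.

Suppose $\int_0^1p<\infty$. Given $Y$, the function $z\mapsto\ell^L(t)$ is a nonnegative martingale on each ball, with respect to the partitions into sites. So it converges almost everywhere, for all dyadic $t$. Moreover,
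$$\mathbb E\int\big(\ell^L(s+\varepsilon)-\ell^L(s)\big)^2dz\le2\varepsilon\int_0^\varepsilon p .$$
By Fatou's lemma, the sum of squared increments of $\ell$ on the dyadic grid of mesh $\varepsilon$ in $[0,t]$ has integrated mean at most $2t\int_0^\varepsilon p\to0$. The largest increment therefore decreases to zero. So $\ell$ extends continuously, and monotonicity gives convergence at all times. ∎

Take independent $\mathrm{Exp}(1)$ variables $E_{ab}$, one for each pair, and put $S_{ab}=\inf\{t:d\,\ell_{ab}(t)>E_{ab}\}$. Let $T_{ab}$ be the minimum of $S_{ab}$ and the infimum of the times at which $a$ and $b$ participate in a common event. Rule (4) now defines the *limit coalescent*.

**Lemma 7.** Fix $n$ and $t$. The truncated and limit coalescents of the first $n$ free particles can be coupled so that the following hold as $L\to\infty$. With probability tending to one, the same particles absorb the same particles by time $t$. The times of these absorptions converge in probability. Also, $\mathbb P(T_{ab}=s)=0$ for every $s\ge0$.

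*Proof.* Three given particles share a site at a given time with probability at most $N^{-2L}$, by conditional independence. Single-site links occur at rate $O(N^L)$. So, outside an event of probability $O(N^{-L})$, we may replace them on $[0,t]$ by independent pair links of rate $dN^L$.

Realise the first such link as $\inf\{s:d\,\ell^L_{ab}(s)>E_{ab}\}$. It converges a.s. to $S_{ab}$, because $E_{ab}$ is a.s. not a value at which $d\,\ell_{ab}$ is flat. Hence the truncated first link times satisfy $T^L_{ab}\to T_{ab}$ a.s.

It remains to control ties. Let $T=T_{ab}<\infty$. If $T=S_{ab}$, or if common participations accumulate at $T$ from the right, then $X_a(T)=X_b(T)$ by right-continuity. A displaced particle a.s. never lands on another particle. So exactly one of the following holds:

1. $a$ and $b$ participate in a common event at time $T$, and $S_{ab}>T$;
2. $X_a(T)=X_b(T)$, and neither particle is displaced at time $T$.

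Both have probability zero at a fixed time. In case 1, $T_{ab}^L=T$ for all large $L$.

Suppose $T_{ab}=T_{ab'}<\infty$ for distinct $a,b,b'$. If one pair is in case 2, so is the other, and then $X_{b'}(T_{ab})=X_a(T_{ab})$. This has probability zero: given $\omega$, particle $b'$ is independent of $(X_a,T_{ab})$ and has a density at every time.

Thus ties between pairs with a common index occur only in case 1, and they persist for large $L$. Rule (4) compares only such pairs, which proves the lemma. ∎

The lemma also holds for every absolutely continuous initial law. The limit coalescent inherits exchangeability and sampling consistency from the truncations.

**Proof of Theorem 1.** Define $P_t$ from the limit coalescent as in Section 2.2. Consider $\Phi(\chi)=\int\phi\,d\chi$, where $\phi$ is bounded, uniformly continuous, and depends on $n$ individuals. By dissociation and Stone–Weierstrass, these functions form a dense algebra in $C(\mathbb D)$.

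We may attach individuals from $\chi$ to all $n$ free end positions $X(t)=(X_a(t))_{a\le n}$, and use only those attached to survivors. Lemma 7 then gives
$$\|P^L_t\Phi-P_t\Phi\|_\infty\to0 .\tag{6}$$

The law of $X(t)$ is absolutely continuous with respect to $\mu^{\otimes n}$. Conditioning on $X(t)$ gives $P_t\Phi(\chi)=\int g(x;r,\kappa)\,d\chi$, where $x\mapsto g(x;\cdot)$ is a $\mu^{\otimes n}$-integrable map into the continuous functions of $(r,\kappa)$. Approximate this map in $L^1$ by bounded continuous ones. Since the location marginal of $\chi$ is fixed, the approximation is uniform in $\chi$. So $P_t\Phi$ is continuous.

As $t\downarrow0$, the probability of a merger tends to zero and $X(t)\to X(0)$ in probability. The law of $X(t)$ is within total variation $nq_1t$ of $\mu^{\otimes n}$. Hence $P_t\Phi\to\Phi$ uniformly. The last two arguments also apply to $P^L_t$.

The function $P_t^L\Phi$ is linear in $\chi$, so $P^L_sP^L_t\Phi$ is computed by running the truncated coalescent for time $t$ and then for time $s$. Thus $P^L$ is a semigroup, and by (6) so is $P$. Both are Feller. On a compact space, strong convergence of Feller semigroups and convergence of the initial laws imply convergence in Skorokhod space [6, Theorem 4.2.5]. ∎

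## 4. Two lineages and a ladder network

Minimising over one variable at a time shows that
$$D_k^L=\min_{H:\,H_k=1}\Big\{\sum_{-L<l\le k}\gamma_l(H_l-H_{l-1})^2+\sum_{-L\le l<k}\lambda_lH_l^2+dH_{-L}^2\Big\}.\tag{7}$$
The minimiser is nondecreasing in $l$ and takes values in $[0,1]$.

**Lemma 8.** The limit $D_k$ exists. With $s_k=\sum_{l<k}\lambda_l$,
$$\tfrac12\min(\gamma_k,\lambda_{k-1})\le D_k\le\min(\gamma_k,d+s_k),\qquad \frac1{D_k}\le\frac1{d+s_k}+\sum_{l\le k}\frac1{\gamma_l}.$$
If $\sum_{l\le0}1/\gamma_l=\infty$, then also $D_k\le s_k$.

*Proof.* Let $\tilde D^L_k\ge D^L_k$ be given by (7) with $d$ replaced by $d+s_{-L}\in[0,\infty]$. Extending a test sequence by a constant shows that $\tilde D_k^L$ is nonincreasing in $L$.

If $s_0<\infty$, then $\tilde D_k^L-D_k^L\le s_{-L}\to0$. If $s_0=\infty$, the minimiser in (7) satisfies $H_{-L}^2\sum_{-L\le l<k}\lambda_l\le\gamma_k$, so $H_{-L}\to0$. Testing with $(H-H_{-L})/(1-H_{-L})$ gives $\tilde D_k^L\le(1-H_{-L})^{-2}D_k^L$. In both cases $D_k^L$ converges.

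The first two bounds follow from the recursion. The third follows from (7), the inequality $H_l\ge H_{-L}$, and Cauchy–Schwarz. For the last, test with $H_{-L}=0$ and increments proportional to $1/\gamma_l$. ∎

**Lemma 9.** Consider the $L$-truncation with all levels above some $M>-L$ switched off. Let $T$ be the first link time of two particles with initial difference $z\in B_M$. For $\theta>0$,
$$\theta\!\int_{B_M}\!\mathbb E_ze^{-\theta T}dz=\min_H\Big\{\theta N^M(1-H_M)^2+\!\sum_{-L<l\le M}\!w_l(H_l-H_{l-1})^2+\!\sum_{-L\le l\le M}\!\lambda_lH_l^2+dH_{-L}^2\Big\},$$
where $w_l=\frac{N^l}{N-1}\big(\theta+\sum_{j=l}^M\rho_j\big)$. At the minimum, $H_l$ is the average of $1-\mathbb E_ze^{-\theta T}$ over $B_l$.

*Proof.* Let $\Pi_l$ denote averaging over $l$-balls. The function $\psi(z)=1-\mathbb E_ze^{-\theta T}$ is radial and constant on $B_{-L}$. It solves $\theta(1-\psi)=\mathcal Q\psi$, where
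$$\mathcal Q\psi=\sum_{l=-L}^M\Big[(\rho_l-N^{-l}\lambda_l)(\psi-\Pi_l\psi)+N^{-l}\lambda_l\mathbf 1_{B_l}\psi\Big]+dN^L\mathbf 1_{B_{-L}}\psi .$$
This operator is symmetric and nonnegative on $L^2(B_M)$. So $\psi$ minimises $\theta\|1-\psi\|^2+\langle\psi,\mathcal Q\psi\rangle$ among such functions, and the minimum is $\theta\int(1-\psi)$.

For any such function with ball averages $H_l$, orthogonality of martingale differences gives
$$\|\psi-\Pi_l\psi\|^2=\int_{B_l}\psi^2-N^lH_l^2=\sum_{-L<j\le l}\frac{N^j}{N-1}(H_j-H_{j-1})^2 .$$
Also $\|1-\psi\|^2=N^M(1-H_M)^2+\|\psi-\Pi_M\psi\|^2$. Substituting these identities gives the formula. ∎

**Proof of Theorem 3.** For a unit ball $B$, $k\le0$ and $h<t$, sampling two individuals gives
$$\mathbb E\int_B\sum_i(\Pi_kf_i)^2=N^{-k}\int_{B_k}\mathbb P_z(T\le h)\,dz .$$
As $k\to-\infty$, the left side increases to $\mathbb E\int_B\sum_if_i^2$, which is thus nondecreasing in $h$. Let $H_k$ be the average of $1-\mathbb E_ze^{-T}$ over $B_k$ in the limit model. Integrating against $e^{-h}dh$ shows that segregation is equivalent to $H_{-\infty}:=\lim_{k\to-\infty}H_k=0$.

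Apply Lemma 9 with $\theta=1$, and perturb the minimiser by a constant on $\{l<k\}$. Then let $M\to\infty$, which is allowed because $q_M\to0$. For the truncated averages this yields
$$w_k(H^L_k-H^L_{k-1})=dH^L_{-L}+\sum_{-L\le l<k}\lambda_lH^L_l,\qquad \gamma_k/N\le w_k\le2\gamma_k .$$
In particular $H^L_k$ is nondecreasing in $k$. By Lemma 7, $H_k^L\to H_k$, and therefore
$$s_kH_{-\infty}\le w_k(H_k-H_{k-1})\le(d+s_k)H_{k-1},$$
the upper bound holding when $s_k<\infty$.

If $\sum_{k\le0}s_k/\gamma_k=\infty$, the lower bound forces $H_{-\infty}=0$.

Suppose this sum is finite. If $\sum_{k\le0}1/\gamma_k=\infty$, Lemma 6 lets us take $d=0$. So in all cases $\sum_{k\le0}(d+s_k)/w_k<\infty$. Since $T>0$ a.s., we have $H_0>0$, and
$$H_{-\infty}\ge H_0\prod_{k\le0}\Big(1+\frac{d+s_k}{w_k}\Big)^{-1}>0 .\qquad∎$$

## 5. Upper bounds

Let $F_t^n(B)$ count the survivors in $B$ among the first $n$ particles. Put $\bar F^n(t)=\sup_B\mathbb EF^n_t(B)$, with the supremum over unit balls. The motion of one lineage between unit balls is doubly stochastic, so $\bar F^n$ is nonincreasing in each truncation, and hence in the limit.

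**Proposition 10.** Let $c=1/(320N)$. If $k\le0$ and $R_k\ge4+2q_1$, then for all $n,s,t$,
$$\bar F^n(t+s)\le2e^{-cR_ks}\bar F^n(t)+5N^{-k}.$$

*Proof.* Put $Q_k=\sum_{l=k}^0\int u\min\{1,uN^{l-k}\}\,d\nu_l$. Since $R_k\le1+q_1+N^{-k}D_k+Q_k$, one of $Q_k$ and $N^{-k}D_k$ is at least $R_k/4$. Since $R_k\le2+2q_k$, we also have $q_k\ge1$. We prove one bound for each term in the $L$-truncation. Both pass to the limit by Lemma 7.

*Scales above $k$.* An event in a ball containing $j$ lineages removes on average $g(j)=ju-1+(1-u)^j\ge0$ of them. The increments $g(j+1)-g(j)=u(1-(1-u)^j)$ are nondecreasing. For every integer $j_0\ge1$ it follows that
$$g(j)\ge\tfrac12(j-j_0)\,u\min\{1,uj_0\}.$$
Take $j_0=N^{l-k}$, and sum over the $l$-balls in a unit ball $B$ and over $k\le l\le0$. Then $y_t(B)=\mathbb EF_t^n(B)$ satisfies
$$\partial_ty\le\mathcal Ly-\tfrac12Q_k(y-N^{-k}),$$
where $\mathcal L$ is the bounded symmetric generator of the motion between unit balls. Hence
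$$\bar F^n(t+s)\le e^{-Q_ks/2}\bar F^n(t)+N^{-k}.\tag{8}$$

*Scales below $k$.* We use a pigeonhole pairing, in the spirit of [8]. Let $\tau=1/(1+q_k)$. Let $\pi$ be the probability that two independent uniform particles in $B_k$ are linked by time $\tau$, when all levels $\ge k$ are switched off.

Apply Lemma 9 to these parameters, with $M=k$ and $\theta=1/\tau$. Then $\theta N^k=\gamma_k$ and $w_l\ge\gamma_l/N$, so the minimum is at least
$$\frac1N\min_x\{\gamma_k(1-x)^2+D_k^Lx^2\}\ge\frac{D_k^L}{2N}.$$
The free pair is stationary, so $\mathbb Ee^{-T/\tau}\le\sum_{j\ge0}e^{-j}\pi\le2\pi$. Thus
$$\pi/\tau\ge N^{-k}D_k^L/(4N).\tag{9}$$

Restart the lineages present at time $t$ as free particles. Call a particle *eligible* if it is displaced at a level $\ge k$ during $[0,\tau]$ but not during $(\tau,2\tau]$. As $q_k\tau\in[\frac12,1]$, this has probability $(1-e^{-q_k\tau})e^{-q_k\tau}\ge\frac15$.

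Condition on the times of all displacements at levels $\ge k$ and on the trajectories of the particles' $k$-balls. Within each $k$-ball, match the eligible particles in pairs, leaving at most one over. At time $\tau$ the eligible particles are independent and uniform in their $k$-balls. Indeed, each is uniform after its last such displacement, and the finer motion preserves this for every environment. So each matched pair is linked with conditional probability at least $\pi$. At most one member of a linked pair survives.

A unit ball $B$ contains $N^{-k}$ balls of level $k$. Consequently
$$\mathbb EF^n_{t+2\tau}(B)\le\mathbb E\sum_a\mathbf 1\{X_a(2\tau)\in B\}\Big(1-\frac\pi2\mathbf 1\{a\text{ eligible}\}\Big)+\frac\pi2N^{-k}.$$
The conditional mean of a summand depends only on $B-B'$, where $B'$ is its starting unit ball. These means sum over $B'$ to at most $1-\pi/10$. Therefore
$$\bar F^n(t+2\tau)\le(1-\pi/10)\bar F^n(t)+\tfrac\pi2N^{-k}.$$
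Iterating and using (9),
$$\bar F^n(t+s)\le2\exp\Big(-\frac{sN^{-k}D^L_k}{80N}\Big)\bar F^n(t)+5N^{-k}.$$
Together with (8), this proves the proposition. ∎

**Proof of the upper bound in Theorem 4(a).** Here $R_k\to\infty$ as $k\to-\infty$. Choose $C_1$ with $2e^{-cC_1}=1/(2N)$. For all sufficiently negative $k$, Proposition 10 gives
$$\bar F^n(t)\le10N^{1-k}\ \Longrightarrow\ \bar F^n(t+C_1/R_k)\le10N^{-k}.$$
Start from $\bar F^n(0)\le n$ and iterate. This yields $\bar F^n(C_1t_k)\le10N^{-k}$ for every $n$. Letting $n\to\infty$, we get $\mathbb EF_t(B)\le10N\,V(t/C_1)$ for unit balls and small $t$. Monotonicity gives finiteness for all $t>0$. ∎

**Proof of Theorem 2.** (b) If (D) fails, then $d\,\ell_{1b}=0$ for all $b$, and particle 1 participates in events at finite rate. So $\inf_{b>1}r_{1b}>0$ a.s. in the sample from $\mathfrak U_t$. Now apply (3).

(a) Under (D), $R_k\to\infty$. This follows by monotone convergence in the first alternative, and from Lemma 8 in the second. Proposition 10 then gives $\bar F^n(h)=o(n)$ for each $h>0$. The expected total number of survivors at time $h$ is at most $N^M\bar F^n(h)+n\mathbb P(X_1(h)\notin B_M)$ for every $M\ge0$, so it is also $o(n)$.

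We now rule out exceptional times. For a finite measure $\xi\ll dx$, let $\Psi_{\xi,h}(\chi)$ be the expected number of depth-$h$ families met by a Poisson sample with intensity $\xi$:
$$\Psi_{\xi,h}=\sum_i\big(1-e^{-\int f_i\,d\xi}\big)+\int\Big(1-\sum_if_i\Big)d\xi .$$
This is increasing and concave in $\xi$, and vanishes at $\xi=0$.

Start free particles from a Poisson sample with intensity $n\mu$. Given $\omega$, their positions at time $t$ are Poisson, with an intensity whose mean is $n\mu S_t$. The survivors are a subset of them. Jensen's inequality and (2) give
$$P_t\Psi_{n\mu,h+t}\le\Psi_{n\mu S_t,h}\le e^t\Psi_{n\mu,h}.$$
Fix rationals $0\le s<s'$. Then $n^{-1}e^{-t}\Psi_{n\mu,t-s}(\mathfrak U_t)$, $t\ge s'$, is a nonnegative supermartingale. Its initial mean tends to zero as $n\to\infty$. By the maximal inequality, its supremum over rational times tends to zero in probability.

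The map $(h,\chi)\mapsto\Psi_{n\mu,h}(\chi)$ is lower semicontinuous, so this supremum also controls all values and left limits at times $t>s'$. Moreover,
$$n^{-1}\Psi_{n\mu,h}(\chi)\ge\chi(r_{1b}>2h\text{ for all }b>1).$$
Varying $s$ and $s'$, we conclude that a.s. all $\mathfrak U_t$ and $\mathfrak U_{t-}$ with $t>0$ satisfy the second condition in (3).

For the first condition, let $\mu_2$ be the law of $(X_1,X_2)$ at an independent $\mathrm{Exp}(1)$ time. Its density is positive and locally constant, and it satisfies the analogue of (2). Put
$$\Gamma_h(\chi)=\int\chi(r_{12}>2h\mid x_1,x_2)\,\mu_2(dx_1,dx_2).$$
This is lower semicontinuous in $(h,\chi)$, and $P_t\Gamma_{h+t}\le e^t\Gamma_h$. Since $\Gamma_h(\mathfrak U_0)\to0$ as $h\to\infty$, the same maximal inequality excludes infinite distances at all times and in all left limits. Hence $\mathfrak U\in D([0,\infty),\mathbb U)$ a.s. The convergence statement follows because $\mathbb U$ carries the subspace topology. ∎

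## 6. Lower bounds

Coalescing walks are negatively correlated [2]. We need a version that holds given the environment and survives thinning.

A random vector is *negatively associated* (NA) if increasing functions of disjoint sets of its coordinates have nonpositive covariance. We use three facts from [16]:

- multinomial vectors are NA;
- independent unions of NA vectors are NA;
- increasing functions of disjoint coordinate sets of an NA vector form an NA vector.

Call a random configuration $\xi$ on a finite set *good* if $\xi=\sum_i\eta_i\delta_{y_i}$, where $(\eta_i)$ is a finite NA vector of zeros and ones. The points $y_i$ are deterministic and may repeat. If $\xi$ is good, has points $(x_a)$ and has mean measure $\bar\xi$, then for $g\ge0$,
$$\mathbb E\sum_{a\ne b}g(x_a,x_b)\le\iint g\,d\bar\xi\,d\bar\xi,\qquad\operatorname{Var}\xi(B)\le\bar\xi(B).\tag{10}$$

**Lemma 11.** Goodness is preserved by merging all points at a given location into one. It is also preserved by moving or deleting the points independently according to a fixed kernel.

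*Proof.* Merging replaces some of the $\eta_i$ by their maximum, which preserves NA.

For moves, treat deletion as a move to a cemetery. Let $U_{iy}$ indicate that index $i$ chooses destination $y$. The new indicators are $\eta_iU_{iy}$. Let $f,g$ be increasing functions of disjoint sets of these indicators. Given $U$, each $\eta_i$ enters at most one of $f$ and $g$, so $\mathbb E[fg\mid U]\le\mathbb E[f\mid U]\,\mathbb E[g\mid U]$. The two factors are increasing functions of disjoint coordinate sets of the NA vector $U$. Hence $\mathbb E[fg]\le\mathbb Ef\,\mathbb Eg$. ∎

A block event is a composition of these operations. Send the participants to an auxiliary point and move the other displaced lineages. Merge at the auxiliary point, and move the result to a uniform site of the ball.

**Proposition 12.** Assume (H). There are $K<\infty$ and $p\in\mathbb N$ with the following property. Let $k\le0\le M$, $0<t<t_k/p$ and $\delta>0$, and let $B\subset B_M$ be a ball. Let $F$ be the number of ancestors in $B$, a time $t$ back, of the samples taken in $B_M$. Then
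$$\mathbb P\big(F<\delta N^{-k}|B|\big)\le4K\delta^\alpha+\frac{2N^k}{\delta|B|}+2q_{M+1}t .$$

*Proof.* Put $K=2e^{2+4K_0}+1+4e$, and choose $p$ with $KN^{-p\alpha}\le\frac12$.

**Step 1: reductions.** Since $pt<t_k$, there is a finite progression $j_0,j_0+p,\dots$ of integers $j\le k$ along which $\sum1/R_j\ge t$. Divide time into consecutive stages, where stage $j$ has length $1/R_j$.

The infinite sample contains an i.i.d. subsample that is uniform on $B_M$. Keep $N^{M-j_0}$ of these lineages. By Lemma 7, it suffices to prove the bound for them in the $L$-truncation, for all large $L$. We require that $L>-j_0$, that $B$ is a union of sites, and that $N^{-j}D_j^L\le1+N^{-j}D_j$ for all stages $j$.

The limit depends on $\Lambda$ only through $d$, so we take $\Lambda=d\delta_1$. Single-site mergers are then Poisson events, which we add to $\omega$. We record only the sites of lineages. There are finitely many sites in $B_M$, and finitely many relevant events of level at most $M$.

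Delete each lineage when it is displaced at a level above $M$. Given the events at those levels, this is independent deletion that does not depend on the site. The survival probability $\Theta$ over $[0,t]$ has mean $e^{-q_{M+1}t}$, so $\mathbb P(\Theta<\frac12)\le2q_{M+1}t$. From now on we condition on those events and assume $\Theta\ge\frac12$.

**Step 2: pruning.** During stage $j$, call an event of level $l\le M$ *large* if $uN^{l-j}>1$. Delete the participants in large events.

Let $\varphi$ denote the density, with respect to Haar measure, of the mean measure of the pruned configuration given $\omega$. At the end of stage $j$, retain a lineage at $y$ with probability $\min\{1,N^{-j-p}/\varphi(y)\}$. Thus $\varphi\le N^{-j}$ at the start of every stage $j$. At any time, $\varphi$ depends only on the past environment.

The pruned configuration can be realised as a subset of the true one. To do so, declare deleted lineages dead, and declare a merged lineage live if one of its members is live. By Lemma 11, the pruned configuration is good given $\omega$ at all times.

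**Step 3: one stage.** Let $\varphi$ be the density at the start of stage $j$, and assume $\varphi>0$. Let $\varphi'$ be the density at a fixed later time in that stage, before the final thinning. We claim that
$$\mathbb E\int_{B_M}(\varphi')^{-\alpha}\le K\,\mathbb E\int_{B_M}\varphi^{-\alpha}.\tag{11}$$

From the lineages $(x_a)$ present at the start, run a *modified* coalescent without deletion and without the levels above $M$. In it, each large event $(u,v)$ is replaced by $(0,\frac{v-u}{1-u})$. At each large event, mark each lineage in its ball independently with probability $u$. Also add marks for the deletions in Step 1. Declaring marked lineages dead, as above, reproduces the pruned process.

Let $y_a$ be the end site of the ancestral line of $a$. Let $Z_a$ be the number of initial lineages in its final block. Let $W_a$ be the conditional probability, given $\omega$ and the modified coalescent, that this line is never marked. Then $W_a\ge\frac12\prod(1-u)$, where the product is over the large events whose ball contains the line.

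A block containing an unmarked line is live. Therefore, for each site $y$,
$$\varphi'(y)\ge N^L\,\mathbb E^\omega\sum_a\mathbf 1\{y_a=y\}\frac{W_a}{Z_a}.$$
Given $\omega$, the motion of one line is doubly stochastic. Hence
$$N^L\,\mathbb E^\omega\sum_a\frac{\mathbf 1\{y_a=y\}}{\varphi(x_a)}=1 .$$
Apply Jensen's inequality for $x\mapsto x^{-\alpha}$ to the variable $\varphi(x_a)W_a/Z_a$ under this probability measure. Then integrate over $y$, and use $W^{-\alpha}Z^\alpha\le W^{-2\alpha}+Z$. This gives
$$\int(\varphi')^{-\alpha}\le\mathbb E^\omega\sum_a\varphi(x_a)^{-1-\alpha}\big(W_a^{-2\alpha}+Z_a\big).$$
Put $\tau=1/R_j$, and let $T$ be the pair merger time in the modified coalescent. By (10) and $\varphi\le N^{-j}$,
$$\int(\varphi')^{-\alpha}\le\int\varphi(x)^{-\alpha}\Big[\mathbb E_x^\omega W^{-2\alpha}+1+N^{-j}\!\int\mathbb P^\omega_{x,x'}(T\le\tau)\,dx'\Big]dx .\tag{12}$$
The bracket is independent of $\varphi$, so it suffices to bound its mean by $K$.

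The large events whose ball contains a given line form a Poisson process. For $u\le\frac12$ we have $(1-u)^{-2\alpha}-1\le2u$. By (H), $\int_{u>1/2}(1-u)^{-2\alpha}d\nu_l\le4K_0\int u^2d\nu_l$. The exponential formula therefore gives
$$\mathbb EW^{-2\alpha}\le2\exp\Big(\tau\sum_{l\ge j}\int_{\rm large}\big((1-u)^{-2\alpha}-1\big)d\nu_l\Big)\le2e^{(2+4K_0)\tau R_j}=2e^{2+4K_0}.$$

For the last term in (12), apply Lemma 9 to the modified parameters with $\theta=1/\tau$. The modification does not increase any $\rho_l$, so $w_l\le\theta N^l/(N-1)+2\gamma_l$. Test with $H_l=1$ for $l\ge j$, and with the minimiser for $D_j^L$ below $j$. Since $\sum_{l\le j}N^l/(N-1)\le2N^j$, we obtain
$$N^{-j}\!\int\mathbb P_z(T\le\tau)\,dz\le e\tau N^{-j}\Big(\frac{2N^j}\tau+2D_j^L+\sum_{l\ge j}N^l\!\int_{uN^{l-j}\le1}\!u^2\,d\nu_l\Big)\le e(2+2\tau R_j)=4e .$$
This proves (11).

**Step 4: iteration.** Let $I_j=N^{-M}\mathbb E\int_{B_M}(N^j\varphi)^{-\alpha}$, evaluated at the start of stage $j$. Then $I_{j_0}=1$. Thinning replaces $\varphi'$ by $\min\{\varphi',N^{-j-p}\}$, so (11) gives
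$$I_{j+p}\le1+KN^{-p\alpha}I_j\le1+\tfrac12I_j .$$
By induction, $I_j\le2$ and $\varphi>0$ a.s. at the start of every stage.

Time $t$ lies in a stage $j\le k$. By (11) and translation invariance on $B_M$, the density $\varphi_t$ at that time satisfies $\mathbb E(N^k\varphi_t(y))^{-\alpha}\le2K$ for every $y$. Jensen's and Markov's inequalities give
$$\mathbb P\Big(\int_B\varphi_t<2\delta N^{-k}|B|\Big)\le4K\delta^\alpha .$$
On the complementary event, apply (10) and Chebyshev's inequality given $\omega$. The pruned configuration then has fewer than $\delta N^{-k}|B|$ points in $B$ with probability at most $2N^k/(\delta|B|)$. Adding the error from Step 1 completes the proof. ∎

**Completion of the proof of Theorem 4.** In (a), fix $\delta$ with $4K\delta^\alpha\le\frac14$. Apply Proposition 12 with $M=0$, $B=B_0$ and $t_{k-1}\le pt<t_k$. For small $t$, we get $F_t(B_0)\ge\delta V(pt)$ with probability at least $\frac12$. This gives the lower bound.

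In (b), $t_k=\infty$ for every $k$. In Proposition 12, let $k\to-\infty$, then $\delta\to0$, then $M\to\infty$. This gives $\mathbb P(F_t(B)<\infty)=0$. ∎

## 7. Proof of Theorem 5

The escape mechanism used here is that of Angel, Berestycki and Limic [1]. If $t_0<\infty$, then
$$\int_0^{t_0}V(s)\,ds=\sum_{k\le0}\frac{N^{-k}}{R_k}.$$

Suppose the series converges. An ancestor of $B_0$ either lies in $B_0$ or has left it, and each lineage leaves at rate at most $q_1$. Arguing for finite samples in the truncation and passing to the limit,
$$\mathbb EA_t\le\mathbb EF_t(B_0)+q_1\int_0^t\mathbb EF_s(B_0)\,ds .$$
This is finite by Theorem 4(a).

Now suppose the series diverges and (H) holds. We first show that
$$\int_0^tA_s\,ds=\infty\quad\text{a.s.}\tag{13}$$
If $t_0=\infty$, Proposition 12 with $M=0$ gives $\mathbb P(A_s=\infty)\ge1-2q_1s$. Since $A_s$ is nonincreasing, (13) follows.

If $t_0<\infty$, the same proposition gives $\mathbb P(A_s<\delta V(ps))\le4K\delta^\alpha+o(1)$ as $s\downarrow0$. Suppose that $\mathcal E=\{\int_0^tA_s\,ds\le x\}$ has positive probability for some finite $x$. Choose $\delta$ with $4K\delta^\alpha<\mathbb P(\mathcal E)/2$. For small $\varepsilon>0$,
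$$x\ge\int_0^\varepsilon\mathbb E[A_s\mathbf 1_{\mathcal E}]\,ds\ge\frac{\delta\,\mathbb P(\mathcal E)}2\int_0^\varepsilon V(ps)\,ds=\infty .$$
This contradiction proves (13).

Fix $k\ge1$ with $m_k>0$. In the truncation, follow $n$ samples from $B_0$, and let $A_s^n$ be their number of lineages. Let $\tau_{\rm out}$ be the first time one of these lineages is outside $B_{k-1}$. Before $\tau_{\rm out}$, exits occur at rate at least $m_kA^n_s/2$. Hence $\mathbb E\int_0^{t\wedge\tau_{\rm out}}A_s^n\,ds\le2/m_k$, and
$$\mathbb P(\tau_{\rm out}>t)\le\mathbb P\Big(\int_0^tA_s^n\,ds\le x\Big)+\frac2{m_kx}.$$
A lineage that has left stays outside $B_{k-1}$ until time $t$ with probability at least $e^{-q_kt}$.

Let $L\to\infty$, then $n\to\infty$, then $x\to\infty$. By (13), with probability at least $e^{-q_kt}$ some ancestor of $B_0$ lies outside $B_{k-1}$ at time $t$. Finally let $k\to\infty$ along the levels with $m_k>0$. Since $q_k\to0$, the set of ancestors is a.s. unbounded, and so $A_t=\infty$. ∎
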